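\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{A Short Proof of the Toric Eigenvalue,\\ Eigenvector Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Telen's toric eigenvalue, eigenvector theorem expresses the roots of a
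homogeneous ideal in a Cox ring in terms of eigenpairs of multiplication maps.
We prove it in a few lines, by identifying the source and the target of these
maps with one algebra of functions on the roots. After one application of the
Nullstellensatz, the same argument gives the extension of Bender and Telen to
multiple roots, without differential operators. We also shorten and repair the
proof that the eigenvalues determine homogeneous coordinates of the roots.
\end{abstract}

{\small\textbf{AMS subject classifications ---} 14M25, 13P15, 65H10}

\section{Introduction}
A polynomial system with finitely many solutions can be turned into an
eigenvalue problem. In affine space, one lets a polynomial $g$ act on the
quotient by the equations, and the eigenvalues are the values of $g$ at the
solutions. For sparse systems with solutions at or near infinity it is better to
work on a complete toric variety $X$. The equations then generate a homogeneous
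ideal $I$ in the Cox ring $S$ of $X$, and multiplication by a form $g$ maps one
graded piece of $S/I$ to a different one. Telen \cite[Theorem 5.1]{Tel} showed
that in suitable degrees the quotient of two such maps has the same
eigenstructure as in the affine case. This paper gives a simpler proof of that
theorem. We first describe the earlier proofs and then say what is gained.

\subsection*{Related work}
The use of eigenvalues and eigenvectors for root finding goes back to Lazard
\cite{Laz} and to Auzinger and Stetter \cite{AS}; see \cite{Cox20} for the
history. The proof in \cite{Tel} uses an evaluation map in each degree,
normalized by an auxiliary form. It has three steps: a lemma on invertibility, a
computation of the right eigenvectors, and a computation of the left
eigenvectors by division modulo $I$. Bender and Telen \cite{BT22} allow multiple
roots and roots outside the simplicial part of $X$. Their proof describes the
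eigenstructure through the differential operators that encode the
multiplicities. They also give degrees in which the hypotheses hold for square
systems.

Related theorems are known for Macaulay matrices \cite{BT21}, for bihomogeneous
systems \cite{TV,BBCT} and for projective varieties \cite{BPT}. The closest
argument to ours is in \cite[Section 4]{BPT}, where Betti, Panizzut and Telen
factor the relevant matrices into a diagonal matrix and a matrix of evaluations.
In the affine case it is classical that evaluation diagonalizes multiplication;
a recent instance is \cite[Appendix A.2]{BB}.

\subsection*{Contributions}
We prove the following statement. The notation is explained in Sections
\ref{sec:setup} and \ref{sec:reg}, and the full version, with left and right
eigenvectors, is Theorem \ref{thm:main}.

\begin{theorem}[Telen]
Let $z_1,\ldots,z_\delta$ be homogeneous coordinates of the roots of $I$, let
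$\alpha,\alpha+\alpha_0\in\Reg(I)$, and let $g,h_0\in S_{\alpha_0}$ with
$h_0(z_j)\neq0$ for all $j$. Then $M_{h_0}^{-1}\circ M_g$ is a well defined,
diagonalizable endomorphism of $(S/I)_\alpha$ with eigenvalues
$g(z_j)/h_0(z_j)$.
\end{theorem}

The simplification comes from dropping the normalization. Evaluation at the
$z_j$ is then a single ring homomorphism on all of $S/I$, and it makes every
$M_g$ diagonal before any quotient is formed. Invertibility and both families of
eigenvectors are read off from these diagonal matrices, so the three steps of
\cite{Tel} become one. For multiple roots we replace $\C^\delta$ by the
coordinate ring of the scheme of roots and argue in the same way (Theorem
\ref{thm:mult}). Finally, we derive the results of \cite[Section 5]{Tel} on
homogeneous coordinates from a single lemma (Theorem \ref{thm:coords}). No result
of \cite{Tel} or \cite{BT22} is used in the proofs.

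The claim of simplicity has a limit. Our proof is the shortest we know of the
toric theorem, but for simple roots the mechanism is not new. It is the toric
counterpart of the factorization in \cite{BPT}, and we do not claim that it is
simpler than that argument. The setting of \cite{BPT} is the $\Z$-graded ring of
a projective variety, whereas here $\alpha$ and $\alpha_0$ need be neither
Cartier nor proportional. The larger savings are in Theorems \ref{thm:mult} and
\ref{thm:coords}.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} recalls the Cox construction. Sections \ref{sec:setup}
and \ref{sec:reg} fix the setting and the notion of regularity. The three
theorems are proved in Section \ref{sec:main}, and Section \ref{sec:examples}
has two examples. The ground field is $\C$. Numbered references to \cite{Tel}
are to the arXiv version.

\section{Preliminaries}\label{sec:prelim}
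Let $X$ be a complete normal toric variety of dimension $n\geq1$, with fan
$\Sigma$ and character lattice $M\simeq\Z^n$. Let $u_1,\ldots,u_k$ be the
primitive ray generators and put $F=[u_1~\cdots~u_k]$. The \emph{Cox ring}
$S=\C[x_1,\ldots,x_k]$ is graded by $\Cl(X)=\Z^k/F^\top M$, the degree of $x^b$
being the class of $b$. The group
\[
G=\{t\in(\C^*)^k \mid t^{F^\top m}=1\text{ for all }m\in M\}
\]
acts on $\C^k$ coordinatewise. If $\alpha$ is the class of $a\in\Z^k$, then
$f(t\cdot x)=t^af(x)$ for $f\in S_\alpha$ and $t\in G$. For $\sigma\in\Sigma$ we
write
\[
x^{\hat\sigma}=\prod_{u_l\notin\sigma}x_l,\qquad
U_\sigma=\{x\in\C^k\mid x^{\hat\sigma}\neq0\},\qquad
X_\sigma=\Spec\C[\sigma^\vee\cap M]\subset X.
\]
The monomials $x^{\hat\sigma}$ generate the \emph{irrelevant ideal} $K$, whose
zero set is denoted by $Z$. We use the following standard facts, see
\cite{Cox95} and \cite[Chapters 5 and 6]{CLS}.
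\begin{enumerate}
\item[(C1)] The map $\chi^m\mapsto x^{F^\top m}$ identifies
$\C[\sigma^\vee\cap M]$ with the degree zero part of $S_{x^{\hat\sigma}}$. The
resulting maps $U_\sigma\to X_\sigma$ glue to a $G$-invariant surjection
$\pi:\C^k\setminus Z\to X$.
\item[(C2)] Each fiber of $\pi$ contains exactly one closed $G$-orbit, and this
orbit lies in the closure of every orbit of the fiber. If $\sigma$ is simplicial,
each fiber over $X_\sigma$ is one orbit.
\item[(C3)] A homogeneous ideal $I\subset S$ defines a closed subscheme
$V_X(I)\subset X$ with set of points $\pi(V(I)\setminus Z)$. Its coordinate ring
on $X_\sigma$ is the degree zero part of $(S/I)_{x^{\hat\sigma}}$.
\end{enumerate}
For an endomorphism $L$ of a vector space, a \emph{right eigenpair}
$(\lambda,w)$ consists of a scalar and a nonzero vector with $L(w)=\lambda w$. A
\emph{left eigenpair} $(v,\lambda)$ consists of a nonzero linear form and a
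scalar with $v\circ L=\lambda v$.

\section{Problem setup}\label{sec:setup}
Let $I\subset S$ be a homogeneous ideal such that $V_X(I)$ has finitely many
points $\zeta_1,\ldots,\zeta_\delta$. In \cite{Tel} it is also assumed that $I$
comes from $n$ Laurent polynomials, and that $V_X(I)$ is reduced and lies in the
simplicial part of $X$. We will not need these assumptions.

Fix once and for all a point $z_j$ in the closed orbit over $\zeta_j$. The zero
set of a homogeneous polynomial $f$ is closed and $G$-stable. By (C2),
\begin{equation}\label{eq:fiber}
f\text{ has a zero on }\pi^{-1}(\zeta_j)\iff f(z_j)=0.
\end{equation}
In particular $z_j\in V(I)$. We call $\zeta_j$ a \emph{basepoint} of $S_\alpha$
if all of $S_\alpha$ vanishes at $z_j$, and we call $h\in S_\alpha$
\emph{nonvanishing} if $h(z_j)\neq0$ for all $j$. If no $\zeta_j$ is a basepoint,
the nonvanishing forms are the complement of finitely many hyperplanes in
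$S_\alpha$, so a generic form is nonvanishing.

Given degrees $\alpha,\alpha_0\in\Cl(X)$ and $g\in S_{\alpha_0}$, the maps to be
studied are
\[
M_g:(S/I)_\alpha\to(S/I)_{\alpha+\alpha_0},\qquad
f+I_\alpha\mapsto gf+I_{\alpha+\alpha_0}.
\]

\section{Regularity and homogeneous Lagrange polynomials}\label{sec:reg}
We recall the definitions of \cite[Section 4]{Tel}. Let $J_\alpha$ be the space
of forms of degree $\alpha$ that vanish at all $z_j$. For a nonvanishing
$h\in S_\alpha$, put
\[
v_j(f+I_\alpha)=\frac{f(z_j)}{h(z_j)},\qquad
\psi_\alpha=(v_1,\ldots,v_\delta):(S/I)_\alpha\to\C^\delta.
\]
\emph{Homogeneous Lagrange polynomials} with respect to $h$ are forms
$\ell_1,\ldots,\ell_\delta\in S_\alpha$ with $\ell_j(z_j)=h(z_j)$ and
$\ell_j(z_i)=0$ for $i\neq j$.

\begin{definition}\label{def:reg}
A degree $\alpha$ belongs to the \emph{regularity} $\Reg(I)$ if no $\zeta_j$ is a
basepoint of $S_\alpha$ and $\psi_\alpha$ is bijective.
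\end{definition}

In \cite[Definition 4.3]{Tel}, bijectivity may be replaced by any two of the
following: $I_\alpha=J_\alpha$, Lagrange polynomials exist,
$\dim(S/I)_\alpha=\delta$. This is the same condition, since these properties say
that $\psi_\alpha$ is injective, that it is surjective, and that its source and
target have equal dimension.

Give $\C^\delta$ the coordinatewise product and consider the algebra homomorphism
\[
\ev:S/I\to\C^\delta,\qquad f+I\mapsto(f(z_1),\ldots,f(z_\delta)).
\]
On $(S/I)_\alpha$ its $j$-th coordinate is $h(z_j)v_j$. Hence $\ev$ maps
$(S/I)_\alpha$ bijectively onto $\C^\delta$ for every $\alpha\in\Reg(I)$.

\section{The toric eigenvalue, eigenvector theorem}\label{sec:main}
\subsection{Simple roots}
The following is \cite[Theorem 5.1]{Tel}, together with the invertibility
statement \cite[Lemma 5.1]{Tel}.

\begin{theorem}\label{thm:main}
Suppose that $\alpha,\alpha+\alpha_0\in\Reg(I)$ and that no $\zeta_j$ is a
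basepoint of $S_{\alpha_0}$. Let $h_0\in S_{\alpha_0}$ be nonvanishing. Then
$M_{h_0}$ is invertible, and for every $g\in S_{\alpha_0}$ the map
$M_{g/h_0}=M_{h_0}^{-1}\circ M_g$ has the right and left eigenpairs
\[
\Bigl(\frac{g}{h_0}(z_j),\ \ell_j+I_\alpha\Bigr),\qquad
\Bigl(v_j,\ \frac{g}{h_0}(z_j)\Bigr),\qquad j=1,\ldots,\delta.
\]
The $\ell_j+I_\alpha$ form a basis of $(S/I)_\alpha$, with dual basis $v_j$.
\end{theorem}

\begin{proof}
Identify both $(S/I)_\alpha$ and $(S/I)_{\alpha+\alpha_0}$ with $\C^\delta$ by
means of $\ev$. Since $\ev$ is multiplicative,
\[
M_g=\diag(g(z_1),\ldots,g(z_\delta))\qquad\text{for every }g\in S_{\alpha_0}.
\]
So $M_{h_0}$ is invertible and $M_{g/h_0}$ is diagonal with entries
$g(z_j)/h_0(z_j)$. By their definitions, $\ell_j+I_\alpha$ is the column
$h(z_j)e_j$ and $v_j$ is the row $h(z_j)^{-1}e_j^\top$, where $e_j$ is the
$j$-th standard basis vector.
\end{proof}

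\subsection{Multiple roots}
Let $Y=V_X(I)$ with its scheme structure. Its coordinate ring is a product
$A=A_1\times\cdots\times A_\delta$ of the local Artinian algebras
$A_j=\OO_{Y,\zeta_j}$, and $\mu_j=\dim A_j$ is the multiplicity of $\zeta_j$.
Following \cite{BT22}, let $\Reg^+(I)$ be the set of degrees $\alpha$ such that
no $\zeta_j$ is a basepoint of $S_\alpha$ and
\[
I_\alpha=(I:K^\infty)_\alpha,\qquad \dim(S/I)_\alpha=\dim A.
\]
That $(S/I)_\alpha$ can then serve as a model of $A$ is due to Bender and Telen
\cite[Section 4]{BT22}. The next lemma gives a direct proof.

\begin{lemma}\label{lem:kernel}
If $h\in S_\alpha$ is nonvanishing, then $f\mapsto(f/h)|_Y$ is a linear map
$S_\alpha\to A$ with kernel $(I:K^\infty)_\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:fiber}, $h$ has no zero on $V(I)\setminus Z$. By the
Nullstellensatz it is a unit in each ring $R_\sigma=(S/I)_{x^{\hat\sigma}}$, and
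its inverse is homogeneous of degree $-\alpha$. The elements
$f/h\in(R_\sigma)_0$ agree on overlaps, so by (C3) they define an element of $A$.
This element is zero if and only if $f=0$ in every $R_\sigma$. That means that a
power of each generator $x^{\hat\sigma}$ of $K$ multiplies $f$ into $I$, or
equivalently that $f\in(I:K^\infty)$.
\end{proof}

If $Y$ is reduced, then $A=\C^\delta$ and this kernel is $J_\alpha$, so
$\Reg^+(I)=\Reg(I)$.

\begin{theorem}\label{thm:mult}
Suppose that $\alpha,\alpha+\alpha_0\in\Reg^+(I)$, and let $h\in S_\alpha$ and
$h_0\in S_{\alpha_0}$ be nonvanishing. Then $M_{h_0}$ is invertible and
$f\mapsto(f/h)|_Y$ induces an isomorphism $(S/I)_\alpha\simeq A$. For every
$g\in S_{\alpha_0}$, it turns $M_{g/h_0}$ into multiplication by
$\phi=(g/h_0)|_Y$, and
\[
\det(\lambda\id-M_{g/h_0})=\prod_{j=1}^\delta
\Bigl(\lambda-\frac{g}{h_0}(z_j)\Bigr)^{\mu_j}.
\]
\end{theorem}

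\begin{proof}
By Lemma \ref{lem:kernel}, division by $h$ and by $hh_0$ embed $(S/I)_\alpha$ and
$(S/I)_{\alpha+\alpha_0}$ in $A$. The three spaces have the same dimension, so we
may identify them. Since $gf/(hh_0)=\phi\cdot(f/h)$ on $Y$, the map $M_g$ is
multiplication by $\phi$, and $M_{h_0}$ is the identity. On $A_j$, the element
$\phi-\phi(\zeta_j)$ lies in the maximal ideal and is therefore nilpotent. This
gives the determinant.
\end{proof}

The conjugate map $M_g\circ M_{h_0}^{-1}$ on $(S/I)_{\alpha+\alpha_0}$ has the
same characteristic polynomial, which is the toric eigenvalue theorem of
\cite{BT22}. That paper also describes the eigenstructure explicitly by
differential operators, which we do not do.

\subsection{Homogeneous coordinates}
We now recover a root from its eigenvalues. Let $a\in\Z^k$ represent $\alpha_0$,
and let $m_1,\ldots,m_r$ be the points of $M$ for which $b_i=F^\top m_i+a$ has
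nonnegative entries. The monomials $x^{b_i}$ form a basis of $S_{\alpha_0}$. We
say that $\alpha_0$ is \emph{large enough on} $\sigma\in\Sigma$ if one of the
$m_i$, written $m_\sigma$ with exponent $b_\sigma$, has the following properties.
\begin{enumerate}
\item[(i)] We have $(b_\sigma)_l=0$ whenever $u_l\in\sigma$.
\item[(ii)] The semigroup $\sigma^\vee\cap M$ is generated by the differences
$m_i-m_\sigma$, together with the negatives of those that lie in $\sigma^\perp$.
\end{enumerate}
This is the condition imposed in \cite[Theorems 5.2 and 5.3]{Tel}. The next
theorem contains both results.

\begin{theorem}\label{thm:coords}
Let $\alpha_0$ be large enough on a simplicial cone $\sigma$. Let $z\in U_\sigma$
and $h_0\in S_{\alpha_0}$ with $h_0(z)\neq0$, and put $\lambda_i=z^{b_i}/h_0(z)$.
\begin{enumerate}
\item The orbit $G\cdot z$ is the set of $y\in U_\sigma$ with
$y^{b_i}=\lambda_ih_0(y)$ for $i=1,\ldots,r$.
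\item The system $y^{b_i}=\lambda_i$, $i=1,\ldots,r$, has a solution in $\C^k$,
and every solution lies in $G\cdot z$.
\end{enumerate}
\end{theorem}

Both parts rest on one lemma.

\begin{lemma}\label{lem:prop}
Let $\alpha_0$ be large enough on $\sigma$ and let $z\in U_\sigma$. If $y\in\C^k$
and $c\in\C^*$ satisfy $y^{b_i}=cz^{b_i}$ for all $i$, then $y\in U_\sigma$ and
$\pi(y)=\pi(z)$.
\end{lemma}

\begin{proof}
Let $T=\{i\mid m_i-m_\sigma\in\sigma^\perp\}$. For $i\in T$, property (i) shows
that $x^{b_i}$ only involves variables $x_l$ with $u_l\notin\sigma$, so
$y^{b_i}=cz^{b_i}\neq0$. Suppose that $y_l=0$. Then $(b_i)_l=0$ for all $i\in T$,
and in particular $(b_\sigma)_l=0$. Hence $\pair{u_l,m_i-m_\sigma}=(b_i)_l$ is
nonnegative for all $i$ and zero for $i\in T$. By (ii), $u_l$ is nonnegative on
$\sigma^\vee\cap M$, so $u_l\in\sigma$. This proves $y\in U_\sigma$.

The character $\chi^{m_i-m_\sigma}$ takes the same value
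$y^{b_i}/y^{b_\sigma}=z^{b_i}/z^{b_\sigma}$ at $\pi(y)$ and at $\pi(z)$. By (ii),
these characters and the inverses of those with $i\in T$ generate the coordinate
ring of $X_\sigma$. Therefore $\pi(y)=\pi(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coords}]
The equations in part 1 are homogeneous and hold at $z$, so they hold on
$G\cdot z$. Conversely, a solution $y\in U_\sigma$ satisfies $y^{b_i}=cz^{b_i}$
with $c=h_0(y)/h_0(z)$, and $c\neq0$ because $y^{b_\sigma}\neq0$. A solution in
part 2 satisfies the same relations with $c=1/h_0(z)$. In both cases, Lemma
\ref{lem:prop} and (C2) give $y\in G\cdot z$.

It remains to find a solution in part 2. As $\Sigma$ is complete,
$-(u_1+\cdots+u_k)$ is a nonnegative rational combination of the $u_l$. Clearing
denominators gives $w\in\Z_{>0}^k$ with $Fw=0$. For $s\in\C^*$, the point
$y=(s^{w_1}z_1,\ldots,s^{w_k}z_k)$ satisfies $y^{b_i}=s^dz^{b_i}$, where
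$d=w^\top b_i=w^\top a$ does not depend on $i$. Since
$\sigma^\vee\cap M\neq\{0\}$, property (ii) forces $r\geq2$. So some $b_i$ is
nonzero and $d>0$. Now choose $s$ with $s^d=1/h_0(z)$.
\end{proof}

For $z=z_j$, Theorem \ref{thm:main} shows that $\lambda_i$ is the eigenvalue of
$M_{x^{b_i}/h_0}$ on $\ell_j+I_\alpha$. Thus, if $z_j\in U_\sigma$ for a cone as
in Theorem \ref{thm:coords}, any solution of the binomial system is a set of
homogeneous coordinates of $\zeta_j$. Together with part 1, this is
\cite[Corollary 5.1]{Tel}.

\begin{remark}
Write $h_0=\sum_ic_ix^{b_i}$. The proof of Theorem 5.2 in the arXiv version of
\cite{Tel} relies on the matrix $\id-(\lambda_ic_j)_{i,j}$ being invertible for
generic $h_0$. However, the $\lambda_i$ depend on $h_0$, and the determinant is
always $1-\sum_ic_i\lambda_i=0$. The statement itself is correct: its equations
are those of part 1 above, divided by the unit $x^{b_\sigma}$.
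\end{remark}

\section{Examples}\label{sec:examples}
We work on the Hirzebruch surface of \cite[Example 3.1]{Tel}. The variables
$x_1,\ldots,x_4$ have degrees $(1,0),(-2,1),(1,0),(0,1)$, and
$Z=V(x_1,x_3)\cup V(x_2,x_4)$. Put
\[
q=x_4+x_2(x_1^2+x_1x_3+x_3^2),\qquad\alpha=(1,2),\qquad\alpha_0=(0,1),
\]
and take $h=(x_1+x_3)x_4^2$, $h_0=x_4$ and $g=x_2x_3^2$. In both examples
$I=\pair{p,q}$, where $p$ has degree $(1,1)$ and is coprime to $q$. Counting
monomials gives
\[
\dim(S/I)_\alpha=12-4-6+1=3,\qquad\dim(S/I)_{\alpha+\alpha_0}=20-9-12+4=3.
\]
Let $\mathcal B$ be the list of monomials
$x_3x_4^2,\ x_1x_4^2,\ x_1x_2x_3^2x_4$ of degree $\alpha$.

\subsection{Three simple roots}
For $p=x_1x_2x_3(x_1+x_3)$ we get the ideal considered in \cite{Tel}, with roots
$z_1=(-1,-1,1,1)$, $z_2=(0,-1,1,1)$ and $z_3=(1,-1,0,1)$. The map $\ev$ sends both
$\mathcal B$ and $h_0\mathcal B$ to the basis $(1,1,0)$, $(-1,0,1)$, $(1,0,0)$ of
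$\C^3$. So $\alpha,\alpha+\alpha_0\in\Reg(I)$. In the coordinates given by $\ev$
we have $M_{h_0}=\id$ and $M_g=\diag(-1,-1,0)$.

\subsection{A double root}
For $p=x_1^2x_2x_3$, the root $(0,-1,1,1)$ is double and $(1,-1,0,1)$ is simple.
We have $A=\C[t]/\pair{t^2}\times\C$ with $t=x_1/x_3$. Dividing $\mathcal B$ by
$h$, or $h_0\mathcal B$ by $hh_0$, gives the basis $(1-t,0)$, $(t,1)$, $(-t,0)$ of
$A$. By Lemma \ref{lem:kernel} and the dimension count, both degrees lie in
$\Reg^+(I)$. The equation $q=0$ gives $\phi=(-1+t,0)$. By Theorem \ref{thm:mult},
$M_{g/h_0}$ has a Jordan block of size two with eigenvalue $-1$, and the simple
eigenvalue $0$.

\section{Conclusion}
In regular degrees, the source and the target of $M_g$ are two copies of the
algebra of functions on the roots, and $M_g$ is a multiplication in that algebra.
This gives the toric eigenvalue, eigenvector theorem and its extension to
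multiple roots. As in \cite[Theorem 5.1]{Tel}, regularity is a hypothesis.
Finding small regular degrees is a separate problem, for which we refer to
\cite{BT22}.

\end{document}
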